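\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\e}{\varepsilon}
\newcommand{\eqd}{\overset{d}{=}}

\title{The Marckert--Morin conjecture and two-dimensional\\ reverse isoperimetric inequalities in distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
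\maketitle

\begin{abstract}
We settle a conjecture of Marckert and Morin on the probability that $n$ random points of a planar convex body are in convex position together with a flat side of the body. The conjectured lower bound holds for every $n$, with equality only for triangles when $n\ge2$. The conjectured upper bound fails for every $n\ge3$. The lower bound is one case of a statement about distributions. Fix one or two arbitrary points of a planar convex body, add $n$ uniform random points, and take the convex hull. Then the number of random vertices is stochastically smallest, and the relative area stochastically largest, for a triangle with the fixed points at its vertices. This turns the planar reverse Busemann inequality, known for moments, into an inequality between distribution functions. There is also a symmetric version, in which parallelograms are extremal. The proofs combine an induction on the number of points with a sliding argument in the spirit of Mahler.
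\end{abstract}

\tableofcontents

\section{Introduction}

Mastrantonis and Rubinstein \cite{MR} recently showed that Mahler's method of sliding vertices applies to functionals much less explicit than the volume product. One moves a planar body parallel to a fixed line, keeping its area, and proves that the functional is worst at an end of the motion, where the body is simpler. In this article we study the \emph{laws} of random polygons, and use such a motion in one step (Section \ref{slideSec}).

\subsection{The Marckert--Morin conjecture}

Call a convex body $K\subset\R^2$ a \emph{cap} with \emph{floor} $[z_0,z_1]$, where $z_0\ne z_1$, if this segment is the intersection of $K$ with one of its supporting lines. Let $X_1,\dots,X_n$ be independent and uniform in $K$, and set
\[
Q_n(K):=\PP\big(X_1,\dots,X_n\text{ are all vertices of }\co\{z_0,z_1,X_1,\dots,X_n\}\big).
\]
This is the form in which Sylvester's problem enters most computations with random points in convex position, since an inscribed polygon cuts a body into caps. For a triangle and for a square, with one side as the floor, $Q_n$ equals respectively
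\[
t_n:=\frac{2^n}{n!\,(n+1)!},\qquad q_n:=\frac{1}{n!\,(n+1)!}\binom{2n}{n}.
\]
The first value is due to B\'ar\'any, Rote, Steiger and Zhang \cite{BRSZ}, and the second is computed in \cite{MM}. A cap with floor $[0,1]\times\{0\}$ is a \emph{subprism} if it lies in the strip $0\le x\le1$. Marckert and Morin proved that $Q_2\ge t_2$ for all caps and $Q_2\le q_2$ for subprisms, together with analogues in higher dimension. On the basis of numerical tests they proposed the following \cite[\S1.1]{MM}.

\begin{conjecture}[Marckert--Morin 2024]\label{conj}
For all $n\ge3$ and all caps $K$,
\[
t_n\le Q_n(K)\le q_n.
\]
\end{conjecture}

As they show, $Q_2$ can be arbitrarily close to $1$ for caps that overhang their floor. The real content of the upper bound is therefore the case of subprisms. We decide both halves of the conjecture.

\begin{theorem}\label{lowerThm}
For every cap $K$ and every $n\ge2$, $Q_n(K)\ge t_n$, with equality if and only if $K$ is a triangle.
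\end{theorem}

\begin{theorem}\label{upperThm}
Let $n\ge3$. For all sufficiently small $\e>0$, the subprism
\[
K_\e:=\{0\le x\le1,\ 0\le y\le1+\e x(1-x)\}
\]
satisfies $Q_n(K_\e)>q_n$.
\end{theorem}

The inequality in Theorem \ref{lowerThm} is a special case of the results described next.

\subsection{Reverse isoperimetric inequalities in distribution}

For a convex body $K\subset\R^2$ and a finite set $Z\subset K$, let $P:=\co(Z\cup\{X_1,\dots,X_n\})$ and define
\[
V_n(K,Z):=\#\{i: X_i\text{ is a vertex of }P\},\qquad
M_n(K,Z):=\frac{|K\setminus P|}{|K|}.
\]
Write $Y_n(K,Z):=(V_n(K,Z),M_n(K,Z))$. Its law is an affine invariant of $(K,Z)$. For random variables or vectors, $\xi\succeq\eta$ means that $\E\varphi(\xi)\ge\E\varphi(\eta)$ for all bounded Borel functions $\varphi$ that are nondecreasing in each coordinate. For real variables this says that $\PP(\xi\ge r)\ge\PP(\eta\ge r)$ for all $r$.

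Throughout, $\Delta$ is a triangle. Our main result is:

\begin{theorem}\label{mainThm}
Let $K\subset\R^2$ be a convex body and let $Z\subset K$ consist of one or two points. Let $Z^*$ consist of the same number of vertices of $\Delta$. Then, for every $n\ge1$,
\[
V_n(K,Z)\succeq V_n(\Delta,Z^*)\qquad\text{and}\qquad M_n(K,Z)\succeq M_n(\Delta,Z^*).
\]
\end{theorem}

The points of $Z$ need not lie on the boundary. For caps the two inequalities hold jointly. We write $Y_n(K)$ for $Y_n(K,\{z_0,z_1\})$ when $K$ is a cap with floor $[z_0,z_1]$, and we put $Y_n^*=(V_n^*,M_n^*):=Y_n(\Delta)$. In particular $Y_0^*=(0,1)$.

\begin{theorem}\label{capThm}
For every cap $K$ and every $n\ge0$, $Y_n(K)\succeq Y_n^*$.
\end{theorem}

There is a counterpart for symmetric bodies.

\begin{theorem}\label{symThm}
Let $K=-K$, let $z\in K$, and let $P:=\co\{\pm z,\pm X_1,\dots,\pm X_n\}$. Then
\[
\Big(\#\{i:X_i\text{ is a vertex of }P\},\ \frac{|K\setminus P|}{|K|}\Big)\succeq Y_n^*.
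\]
The two sides have the same law if $K$ is a parallelogram and $z$ is one of its vertices.
\end{theorem}

Let us compare with earlier work. The study of extremal random polygons starts with Blaschke \cite{Bl}. He showed that triangles maximize the mean relative area of a random triangle. This was extended to more points by Dalla--Larman \cite{DL} and Giannopoulos \cite{Gi}, to higher moments by Campi--Colesanti--Gronchi \cite{CCG}, and to symmetric bodies by Meckes \cite{Me}. With one vertex fixed at a point of $K$ one obtains Busemann's functional. The bound on its second moment is the theorem of Bisztriczky--B\"or\"oczky \cite{BB} on the ellipsoid of inertia. For other moments and related functionals see Saroglou \cite{Sa} and Rebollo Bueno \cite{RB}.

These reverse inequalities concern expectations of convex functions of the area, and they do not compare distribution functions. In the opposite direction, where ellipsoids are extremal, comparison of distribution functions is the subject of the work of Paouris and Pivovarov \cite{PP}. Theorem \ref{mainThm} gives such a comparison in the reverse direction. For instance, if $0\in K$, then for all $n$ and $r$,
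\[
\PP\big(|\co\{0,X_1,\dots,X_n\}|>r|K|\big)
\]
is largest for a triangle with a vertex at $0$. For the number of vertices, the closest result we know is the case $n=2$ of Theorem \ref{lowerThm}, from \cite{MM}. The law of $V_n^*$ itself was found by Buchta \cite{Bu} and studied further by Gusakova--Th\"ale \cite{GT}.

\begin{remark}
We do not treat $Z=\emptyset$, which is the setting of \cite{Bl} and of Marckert--Rahmani \cite{MRa}. We expect Theorem \ref{mainThm} to hold there as well, but our argument does not prove it. Nor do we identify the subprism that maximizes $Q_n$.
\end{remark}

\subsection{Ideas from the proofs}

The approach of \cite{MR} is to establish convexity in a sliding parameter and then pass to an endpoint. It cannot be applied directly. The tail probability of a convex function need not be convex, and the number of vertices is not a convex function in the first place. Our argument has two main steps, and sliding enters in the second.

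The first is the proof of Theorem \ref{capThm}. The highest random point splits a cap into a triangle and two smaller caps. We bound the areas of the smaller caps from below by quantities that do not change when the chords parallel to the floor slide along their lines. What remains is a one-dimensional inequality for the lengths of these chords, and it is sharp for triangles (Lemma \ref{wedgeLemma}). Induction on $n$ then applies, because a larger triangular cap has stochastically more vertices and more uncovered area (Lemma \ref{growthLemma}).

The second is the proof of Theorem \ref{mainThm}. A chord through the fixed points cuts $K$ into two caps, and Theorem \ref{capThm} replaces $K$ by a kite. We slide the two free vertices of the kite along its diagonal until it becomes a triangle, and show that both laws decrease (Proposition \ref{slidingProp}). For the area this is the familiar combination of the convexity theorem of Rogers--Shephard \cite{RS} with Anderson's inequality \cite{An}, as used in \cite{PP}. For the number of vertices we use a Wronskian identity for generating polynomials. When only one point is fixed, the chord is random, and we show that it cuts $K$ at least as evenly as a uniform split (Lemma \ref{balanceLemma}).

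Decompositions at an extreme random point are standard in this subject \cite{Bu,MRa,MM}. The recurrence \eqref{threeTerm} appears in \cite{GT}. Lemma \ref{balanceLemma} is close to the continuous upper bound theorem of Wagner--Welzl \cite{WW}. We prove all of these in the form needed.

\medskip
\noindent\textbf{Organization.}
Section \ref{decompSec} describes how the hull splits into caps and studies triangular caps of varying area. Section \ref{capSec} proves Theorems \ref{capThm}, \ref{lowerThm} and \ref{symThm}. Section \ref{slideSec} treats the sliding kite, and Section \ref{fixedSec} deduces Theorem \ref{mainThm}. Theorem \ref{upperThm} is proved in Section \ref{upperSec}.

\section{A decomposition into caps}\label{decompSec}

The order $\succeq$ is preserved by mixtures, by sums of independent terms, and by coordinatewise nondecreasing maps. We use these facts without further comment. For $s\ge0$ put
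\[
\Lambda_s(v,m):=(v,sm).
\]

\subsection{Gluing}

\begin{claim}\label{glueClaim}
Let $K\subset\R^2$ be a convex body.

\smallskip
\noindent(i) Enlarging $Z$ does not increase $V_n(K,Z)$ or $M_n(K,Z)$.

\smallskip
\noindent(ii) Let $Z\subset\partial K$ be the vertex set of a segment or a triangle. Let $C_1,\dots,C_r$ be the caps cut from $K$ by the sides of $\co Z$, and put $\alpha_i:=|C_i|/|K|$. Then
\[
Y_n(K,Z)\eqd\sum_{i=1}^r\Lambda_{\alpha_i}Y_{J_i}(C_i).
\]
Here $J_i$ counts the successes of the $i$-th kind in $n$ trials with probabilities $\alpha_1,\dots,\alpha_r$, and the summands are independent given $J_1,\dots,J_r$.
\end{claim}

\begin{proof}
Part (i) holds for each configuration of points. For (ii), form in each $C_i$ the convex hull of its floor and its random points. The union of these hulls with $\co Z$ is a polygon. Its interior angles at the points of $Z$ are at most $\pi$, since it lies in $K$ and $Z\subset\partial K$. Its other angles are angles of the individual hulls. So the union is convex and equals $P$. Thus both the random vertices and the uncovered areas add up over the caps.
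\end{proof}

For $\alpha,\beta\ge0$ with $\alpha+\beta\le1$, denote by
\begin{equation}\label{Sdef}
S_n(\alpha,\beta):=\Lambda_\alpha Y^*_{J}+\Lambda_\beta\widetilde Y^*_{J'}
\end{equation}
the sum in Claim \ref{glueClaim}(ii) for two \emph{triangular} caps of relative areas $\alpha$ and $\beta$. A tilde indicates an independent copy.

\subsection{Growing a triangle}

Let $R_n(\alpha):=\Lambda_\alpha Y_J^*$ with $J\sim\Bin(n,\alpha)$. This is the contribution of one triangular cap of relative area $\alpha$.

\begin{lemma}\label{growthLemma}
If $0\le\alpha\le\alpha'\le1$, then $R_n(\alpha')\succeq R_n(\alpha)$.
\end{lemma}

\begin{proof}
Let $T(x):=\min\{2x,2-2x\}$ on $[0,1]$. The triangles
\[
\Delta_s:=\{0\le x\le1,\ 0\le y\le2sT(x)\}
\]
have a common floor, and $|\Delta_s|=s$. Throw $n\ge1$ uniform points in a region of area $1$ containing $\Delta_\alpha$, and ignore those outside $\Delta_\alpha$. Give a point of the upper boundary of $\Delta_s$, for $s\le\alpha$, the \emph{depth} $\alpha-s$. Give the points outside $\Delta_\alpha$ depths in $(\alpha,1]$, in such a way that the depth of a uniform point is uniform on $[0,1]$. Let $e$ be the least of the $n$ depths. Its law does not depend on $\alpha$.

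If $e\ge\alpha$, the contribution is $(0,\alpha)$. Suppose $e<\alpha$. The point of least depth is then $(x,2(\alpha-e)T(x))$, and it is a vertex. Since $dx\,dy=2T(x)\,dx\,ds$, the abscissa $x$ has density $2T$ and is independent of $e$. The triangle spanned by this point and the floor covers the fraction $T(x)$ of $\Delta_{\alpha-e}$. The rest of $\Delta_{\alpha-e}$ is a single triangular cap of area $\rho(\alpha-e)$, where
\[
\rho:=1-T(x)\quad\text{has density }2(1-\rho)\text{ on }[0,1].
\]
The other $n-1$ points are uniform in the set of depth greater than $e$, which has area $1-e$. By Claim \ref{glueClaim},
\begin{equation}\label{growthEq}
R_n(\alpha)\eqd
\begin{cases}
(0,\alpha),&e\ge\alpha,\\[2pt]
(1,e)+\Lambda_{1-e}R_{n-1}\Big(\dfrac{\rho(\alpha-e)}{1-e}\Big),&e<\alpha,
\end{cases}
\end{equation}
where $e$ and $\rho$ are independent.

Now $R_0(\alpha)=(0,\alpha)$ increases with $\alpha$. By induction on $n$, the right side of \eqref{growthEq} increases with $\alpha$ in the order $\succeq$, for each fixed $e$ and $\rho$.
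\end{proof}

\begin{corollary}\label{monoCor}
$S_n(\alpha,\beta)$ is nondecreasing, in the order $\succeq$, in each of $\alpha$ and $\beta$.
\end{corollary}

\begin{proof}
By symmetry it suffices to vary $\alpha$, with $\beta<1$ fixed. Condition on $J'$ and on the second term of \eqref{Sdef}, whose joint law does not depend on $\alpha$. The first term then has the law of $\Lambda_{1-\beta}R_{n-J'}(\alpha/(1-\beta))$, and Lemma \ref{growthLemma} applies.
\end{proof}

\subsection{The generating polynomials}

Set $G_n(t):=\E\,t^{V_n^*}$, so $G_0=1$. By \eqref{growthEq} with $\alpha=1$, we have $V_n^*\eqd1+V_J^*$, where $J\sim\Bin(n-1,\rho)$. For $0\le i<n$,
\[
\PP(J=i)=\binom{n-1}{i}\int_0^12\rho^i(1-\rho)^{n-i}\,d\rho=\frac{2(n-i)}{n(n+1)}.
\]
Therefore
\begin{equation}\label{Grec}
n(n+1)G_n=2t\sum_{i<n}(n-i)G_i,\qquad n\ge0.
\end{equation}
Comparing leading coefficients recovers $Q_n(\Delta)=t_n$. Taking second differences in $n$ gives, for $n\ge0$,
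\begin{equation}\label{threeTerm}
(n+2)(n+3)(G_{n+2}-G_{n+1})=n(n+1)(G_{n+1}-G_n)+2(t-1)G_{n+1}.
\end{equation}

\section{Lower bound for caps}\label{capSec}

Let $K\subset\{y\ge0\}$ be a cap whose floor $[z_0,z_1]$ lies on the $x$-axis, with $z_0$ on the left. Let $H$ be its height. Let $\ell(h)$ be the length of its chord at height $h$, a concave function on $[0,H]$. For $0<h<H$ put
\[
K_h:=K\cap\{y\le h\},\qquad u(h):=\frac{|K_h|}{|K|},\qquad\lambda(h):=\frac{h\,\ell(h)}{2|K_h|}.
\]
The functions $u$ and $\lambda$ depend only on $\ell$. Hence they are unchanged when the horizontal chords slide, and in particular under Mahler sliding parallel to the floor.

Theorem \ref{capThm} rests on the next lemma.

\subsection{An inequality for the chord lengths}

\begin{lemma}\label{wedgeLemma}
For every cap and every $0<h<H$,
\[
\lambda(h)\ge\lambda^*(u(h)),\qquad\text{where}\qquad\lambda^*(u):=\frac{\sqrt{1-u}}{1+\sqrt{1-u}}.
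\]
Equality holds for all $h$ if $K$ is a triangle.
\end{lemma}

\begin{proof}
Write $\ell,u,\lambda$ for the values at $h$. By concavity there is $\sigma\in\R$ with $\ell(y)\le\ell-\sigma(y-h)$ on $[0,H]$. If $\sigma\le0$, then $|K_h|\le h\ell$, so $\lambda\ge1/2\ge\lambda^*(u)$.

Suppose $\sigma>0$, and put $\kappa:=\sigma h/\ell$. Integrating the bound on $\ell(y)$ below and above $h$ gives
\[
|K_h|\le h\ell\Big(1+\frac\kappa2\Big),\qquad|K\setminus K_h|\le\frac{\ell^2}{2\sigma}=\frac{h\ell}{2\kappa}.
\]
The first inequality reads $1/\lambda\le2+\kappa$, and the second reads $\kappa\le\lambda u/(1-u)$. Eliminating $\kappa$, we get $(1-2\lambda)(1-u)\le\lambda^2u$. Adding $\lambda^2(1-u)$ to both sides yields
\[
(1-\lambda)^2(1-u)\le\lambda^2.
\]
Hence $(1-\lambda)\sqrt{1-u}\le\lambda$, which is the claim. For a triangle, $\ell$ is affine and vanishes at $H$, so every step is an equality.
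\end{proof}

\subsection{Proof of Theorem \ref{capThm}}

We use induction on $n$. For $n=0$ both sides equal $(0,1)$.

Let $n\ge1$, and let $w$ be the highest random point. Let $h$ be its height. Suppose that $w$ divides the chord at height $h$ into a left part of length $p\,\ell(h)$ and a right part of length $(1-p)\ell(h)$. Then $u=u(h)$ is distributed as the largest of $n$ independent uniform variables on $[0,1]$, and $p$ is uniform on $[0,1]$ and independent of $u$. In particular, the law of $(u,p)$ is the same for all caps. Given $w$, the other $n-1$ points are independent and uniform in $K_h$.

The point $w$ is a vertex, and $z_0,z_1,w\in\partial K_h$. The triangle $\co\{z_0,z_1,w\}$ cuts from $K_h$ a left cap $C_-$ and a right cap $C_+$. Put $\alpha_\pm:=|C_\pm|/|K_h|$. By Claim \ref{glueClaim}, conditionally on $w$,
\begin{equation}\label{scanEq}
Y_n(K)\eqd(1,1-u)+\Lambda_u\big(\Lambda_{\alpha_-}Y_{J_-}(C_-)+\Lambda_{\alpha_+}Y_{J_+}(C_+)\big),
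\end{equation}
where $J_-+J_+\le n-1$.

The cap $C_-$ contains the triangle spanned by $z_0$ and the left part of the chord, whose area is $p\,h\ell(h)/2$. The same holds for $C_+$, with $z_1$ and $1-p$. Together with Lemma \ref{wedgeLemma}, this gives
\begin{equation}\label{alphaEq}
\alpha_-\ge p\lambda(h)\ge p\lambda^*(u),\qquad\alpha_+\ge(1-p)\lambda(h)\ge(1-p)\lambda^*(u).
\end{equation}
Apply the induction hypothesis to $C_\pm$ in \eqref{scanEq}, then use \eqref{alphaEq} and Corollary \ref{monoCor}. Conditionally on $(u,p)$,
\begin{equation}\label{finalCapEq}
\begin{aligned}
Y_n(K)&\succeq(1,1-u)+\Lambda_uS_{n-1}(\alpha_-,\alpha_+)\\
&\succeq(1,1-u)+\Lambda_uS_{n-1}\big(p\lambda^*(u),(1-p)\lambda^*(u)\big).
\end{aligned}
\end{equation}
If $K$ is a triangle, then $C_\pm$ are triangles and \eqref{alphaEq} consists of equalities. So the last expression in \eqref{finalCapEq}, averaged over $(u,p)$, has exactly the law of $Y_n^*$. \qed

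\subsection{Proofs of Theorems \ref{lowerThm} and \ref{symThm}}

\begin{proof}[Proof of Theorem \ref{lowerThm}]
By Theorem \ref{capThm},
\[
Q_n(K)=\PP(V_n(K)\ge n)\ge\PP(V_n^*\ge n)=t_n.
\]
Suppose that equality holds for some $n\ge2$. By \eqref{scanEq} and the inequality just proved,
\[
Q_n(K)\ge\E f(\alpha_-,\alpha_+),\qquad f(\alpha,\beta):=\sum_{j=0}^{n-1}\binom{n-1}{j}t_j\,t_{n-1-j}\,\alpha^j\beta^{n-1-j}.
\]
For the triangle the same formula gives $t_n=\E f(p\lambda^*(u),(1-p)\lambda^*(u))$. Since $f$ is strictly increasing in each variable, \eqref{alphaEq} must consist of equalities almost surely. By continuity, they hold for all $0<h<H$.

The equality $\alpha_-+\alpha_+=\lambda(h)$ says that $|K_h|=h(\ell(0)+\ell(h))/2$. As $\ell$ is concave, this forces $\ell$ to be affine. The equality $\lambda(h)=\lambda^*(u(h))$ gives $\ell(H)=0$ on letting $h\to H$. So $K$ has the same area as the triangle spanned by its floor and its highest point, and it equals that triangle.
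\end{proof}

\begin{proof}[Proof of Theorem \ref{symThm}]
Choose $z'\in\partial K$ with $z\in[-z',z']$. Replacing $z$ by $z'$ enlarges $P$ and does not increase either coordinate. The chord $[-z',z']$ cuts $K$ into caps $C$ and $-C$. Almost surely exactly one of $\pm X_i$ lies in $C$, and these $n$ points are independent and uniform in $C$. As in Claim \ref{glueClaim}(ii), the new hull is the union of the hull formed in $C$ and its reflection in the origin. So the pair in the statement dominates $Y_n(C)$, and Theorem \ref{capThm} applies. For a parallelogram with vertex $z$, we have $z'=z$ and $C$ is a triangle.
\end{proof}

\section{Sliding a kite}\label{slideSec}

With $T(x)=\min\{2x,2-2x\}$ as before, consider the kites
\[
L_\alpha:=\{0\le x\le1,\ -(1-\alpha)T(x)\le y\le\alpha T(x)\},\qquad0\le\alpha\le1.
\]
As $\alpha$ varies, the vertices $(1/2,\alpha)$ and $(1/2,\alpha-1)$ slide vertically, and the area remains $1/2$. At $\alpha=0$ and $\alpha=1$ one vertex disappears and $L_\alpha$ is a triangle. Let $Z_0:=\{(0,0),(1,0)\}$. By Claim \ref{glueClaim},
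\begin{equation}\label{kiteEq}
Y_n(L_\alpha,Z_0)\eqd S_n(\alpha,1-\alpha).
\end{equation}

\begin{proposition}\label{slidingProp}
For all $n$ and $r$, the functions
\[
\alpha\mapsto\PP\big(M_n(L_\alpha,Z_0)\ge r\big),\qquad\alpha\mapsto\PP\big(V_n(L_\alpha,Z_0)\ge r\big)
\]
are symmetric about $1/2$ and nondecreasing on $[0,1/2]$.
\end{proposition}

The symmetry follows by reflecting in the $x$-axis. The monotonicity is proved in \S\ref{areaSub} for the area and in \S\ref{vertexSub} for the number of vertices.

\subsection{The area under sliding}\label{areaSub}

The abscissae $x_1,\dots,x_n$ of the random points have a law that does not depend on $\alpha$. Fix them, and put $\tau:=(T(x_1),\dots,T(x_n))$. The vector of ordinates is then uniform in $B+(\alpha-\frac12)\tau$, where $B:=\prod_i[-\tau_i/2,\tau_i/2]$.

For $y\in\R^n$, let $A(y)$ be the area of the convex hull of $Z_0$ and the points $(x_i,y_i)$. At each abscissa, the upper boundary of this hull is a maximum of linear functions of $y$, and the lower boundary is a minimum of linear functions. So $A$ is convex \cite{RS}. It is also even. Hence $D:=\{A\le(1-r)/2\}$ is a symmetric convex set, and the conditional probability that $M_n\ge r$ is
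\[
\frac{\big|D\cap\big(B+(\alpha-\tfrac12)\tau\big)\big|}{|B|}.
\]
This is an even function of $\alpha-\frac12$. By the Brunn--Minkowski inequality, its $n$-th root is concave on its support. It is therefore nonincreasing in $|\alpha-\frac12|$. Integrating over the abscissae proves the first half of Proposition \ref{slidingProp}.

\subsection{The number of vertices under sliding}\label{vertexSub}

The key fact is that moving a point from the more crowded triangle to the less crowded one increases the number of vertices.

\begin{lemma}\label{exchangeLemma}
For $0\le j\le l$,
\[
V_{j+1}^*+\widetilde V_l^*\succeq V_j^*+\widetilde V_{l+1}^*.
\]
\end{lemma}

For polynomials in $t$, write $f\trianglerighteq g$ if $f-g$ has nonnegative coefficients. Define polynomials $D_n\trianglerighteq0$ by $D_0:=1$ and
\begin{equation}\label{Ddef}
D_{n+1}:=a_nD_n+b_nG_{n+1},
\end{equation}
where
\[
b_n:=\frac{2}{(n+2)(n+3)},\qquad a_n:=\frac{n(n+1)}{(n+2)(n+3)}=1-(2n+3)b_n.
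\]
Since $G_1=t$, induction using \eqref{threeTerm} shows that
\begin{equation}\label{GDEq}
G_{n+1}=G_n+(t-1)D_n,\qquad n\ge0.
\end{equation}

\begin{claim}\label{GDClaim}
For $n\ge1$, $G_n\trianglerighteq(n+2)D_n$ and $G_{n+1}\trianglerighteq(n+1)D_n$.
\end{claim}

\begin{proof}
We have $G_1=t=3D_1$. If the first relation holds for $n$, then \eqref{GDEq} gives $G_{n+1}\trianglerighteq G_n-D_n\trianglerighteq(n+1)D_n$, which is the second. By \eqref{Ddef},
\[
(n+2)G_{n+1}\trianglerighteq n(n+1)D_n+2G_{n+1}=(n+2)(n+3)D_{n+1},
\]
which is the first relation for $n+1$.
\end{proof}

\begin{claim}\label{WClaim}
For $0\le j\le l$, $W_{j,l}:=D_jG_l-G_jD_l\trianglerighteq0$.
\end{claim}

\begin{proof}
Clearly $W_{j,j}=0$. For $l\ge1$, $W_{0,l}=G_l-D_l\trianglerighteq0$ by Claim \ref{GDClaim}. It remains to pass from $(j,l)$ to $(j+1,l+1)$ when $l>j$.

By \eqref{GDEq}, $D_jG_{l+1}-G_{j+1}D_l=W_{j,l}$. Substituting \eqref{Ddef}, we find
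\[
W_{j+1,l+1}=a_jW_{j,l}+G_{j+1}\big[(b_j-b_l)G_{l+1}-(a_l-a_j)D_l\big].
\]
Here $b_j>b_l$, and $G_{l+1}\trianglerighteq(l+1)D_l$ by Claim \ref{GDClaim}. So the bracket has nonnegative coefficients provided that
\[
(l+1)(b_j-b_l)-(a_l-a_j)=(l+2)b_l-(2j+2-l)b_j\ge0.
\]
This condition is equivalent to $(2j+2-l)(l+3)\le(j+2)(j+3)$. Writing $l=j+1+d$ with $d\ge0$, we have
\[
(2j+2-l)(l+3)=(j+1-d)(j+4+d)\le(j+1)(j+4)<(j+2)(j+3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{exchangeLemma}]
For bounded random variables $\xi,\eta$ with values in $\{0,1,2,\dots\}$,
\[
\E t^\xi-\E t^\eta=(t-1)\sum_{k\ge0}\big(\PP(\xi>k)-\PP(\eta>k)\big)t^k.
\]
For the two sums in the lemma, the left side equals $G_{j+1}G_l-G_jG_{l+1}$. By \eqref{GDEq} this is $(t-1)W_{j,l}$, and Claim \ref{WClaim} concludes the proof.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{slidingProp}]
Put $\pi_j:=\PP(V_j^*+\widetilde V_{n-j}^*\ge r)$, so that $\pi_j=\pi_{n-j}$. By \eqref{kiteEq},
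\[
\PP\big(V_n(L_\alpha,Z_0)\ge r\big)=\sum_{j=0}^n\pi_j\binom nj\alpha^j(1-\alpha)^{n-j}.
\]
Differentiate in $\alpha$, and pair the index $j$ with $l=n-1-j$. The derivative equals
\[
n\sum_{\substack{j+l=n-1\\0\le j<l}}(\pi_{j+1}-\pi_j)\binom{n-1}{j}\big(\alpha^j(1-\alpha)^l-\alpha^l(1-\alpha)^j\big).
\]
In each term, $\pi_{j+1}\ge\pi_j$ by Lemma \ref{exchangeLemma}, and the last factor is nonnegative for $\alpha\le1/2$.
\end{proof}

\section{Lower bound with arbitrary fixed points}\label{fixedSec}

\subsection{Reduction to a kite}

\begin{lemma}\label{kiteLemma}
Let $z,z'$ be distinct points of a convex body $K$. Suppose that the line through them divides the area of $K$ in the ratio $\alpha:(1-\alpha)$, where $0\le\alpha\le1$. Then
\[
Y_n(K,\{z,z'\})\succeq Y_n(L_\alpha,Z_0).
\]
\end{lemma}

\begin{proof}
By Claim \ref{glueClaim}(i), we may replace $z,z'$ by the endpoints of the chord through them. Now apply Claim \ref{glueClaim}(ii), Theorem \ref{capThm} in each of the resulting caps, and \eqref{kiteEq}.
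\end{proof}

\subsection{Balancing a random chord}

Let $\mu$ be an absolutely continuous probability measure on the circle $\R/2\pi\mathbb Z$, and put
\[
\alpha(\theta):=\mu([\theta,\theta+\pi]).
\]

\begin{lemma}\label{balanceLemma}
If $\theta$ has law $\mu$, then $\min\{\alpha(\theta),1-\alpha(\theta)\}$ stochastically dominates a uniform variable on $[0,1/2]$.
\end{lemma}

\begin{proof}
Fix $0<a<1/2$, and let $E:=\{\alpha<a\}$. It suffices to prove that $\mu(E)\le a$. Indeed, reversing the orientation of the circle then gives $\mu(\{1-\alpha<a\})\le a$ as well.

The function $\alpha$ is continuous, and $\alpha(\theta+\pi)=1-\alpha(\theta)$. So $E$ is open and disjoint from $E+\pi$. Assume $E\ne\emptyset$. Each component $I=(\theta_1,\theta_2)$ of $E$ has length at most $\pi$, and $\alpha(\theta_1)=\alpha(\theta_2)=a$. Therefore
\begin{equation}\label{antipodeEq}
\mu(I+\pi)-\mu(I)=\alpha(\theta_2)-\alpha(\theta_1)=0.
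\end{equation}

Let $\theta_0$ be an endpoint of some component, and let $\Gamma:=(\theta_0,\theta_0+\pi)$. Then $\mu(\Gamma)=a$. Neither endpoint of $\Gamma$ belongs to $E$, so every component of $E$ lies in $\Gamma$ or in $\Gamma+\pi$. Replace each component of the second kind by its antipode. By \eqref{antipodeEq} this preserves its mass. Since $E\cap(E+\pi)=\emptyset$, the resulting arcs are pairwise disjoint. They all lie in $\Gamma$, so $\mu(E)\le a$.
\end{proof}

\subsection{Proof of Theorem \ref{mainThm}}

\noindent\emph{Two fixed points.}
By Lemma \ref{kiteLemma}, we may replace $(K,Z)$ by $(L_\alpha,Z_0)$ for some $\alpha$. By Proposition \ref{slidingProp}, sliding to $\alpha=0$ decreases each of $V_n$ and $M_n$ stochastically. The body $L_0$ is a triangle, and $Z_0$ consists of two of its vertices.

\medskip
\noindent\emph{One fixed point.}
Translate so that $Z=\{0\}$. Let $r(\theta)$ be the radial function of $K$, and put
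\[
z(\theta):=r(\theta)(\cos\theta,\sin\theta),\qquad d\mu(\theta):=\frac{r(\theta)^2}{2|K|}\,d\theta.
\]
A uniform point of $K$ can be written as $\sqrt s\,z(\theta)$, where $s$ is uniform on $[0,1]$ and $\theta$ is independent of $s$ with law $\mu$.

Among the $n$ random points, take the one for which $s$ is largest, and write it as $\sqrt u\,z(\theta)$. Then $u$ is the largest of $n$ independent uniform variables, and $\theta$ is independent of $u$ with law $\mu$. Given $(u,\theta)$, the other points are independent and uniform in $\sqrt u\,K$. The chosen point lies on the boundary of this body, so it is almost surely a vertex. After rescaling,
\[
Y_n(K,\{0\})\eqd(1,1-u)+\Lambda_uY_{n-1}(K,\{0,z(\theta)\}).
\]
The line through $0$ and $z(\theta)$ divides the area of $K$ in the ratio $\alpha(\theta):(1-\alpha(\theta))$. So Lemma \ref{kiteLemma} gives
\begin{equation}\label{onePointEq}
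Y_n(K,\{0\})\succeq(1,1-u)+\Lambda_uY_{n-1}(L_{\alpha(\theta)},Z_0).
\end{equation}

If $K$ is a triangle with a vertex at $0$, then $z(\theta)$ is uniform on the opposite side. In that case both caps are triangles, the two sides of \eqref{onePointEq} have the same law, and $\alpha(\theta)$ is uniform on $[0,1]$.

For general $K$, Lemma \ref{balanceLemma} says that $\alpha(\theta)$ is stochastically at least as close to $1/2$ as a uniform variable. By Proposition \ref{slidingProp}, each coordinate on the right side of \eqref{onePointEq} therefore dominates the same coordinate for the triangle. \qed

\section{The upper bound}\label{upperSec}

In this section we prove Theorem \ref{upperThm}. The reason the square is not a maximizer is that an extra point is more useful near the middle of its top side than near the corners.

Let $K_0:=[0,1]^2$, with floor $[0,1]\times\{0\}$. For $0<x<1$ and $y\ge1$, let $\omega(x,y)$ be the probability that $(x,y)$, the two ends of the floor, and $n-1$ independent uniform points of $K_0$ are all vertices of their convex hull. The point $(x,1)$ and the floor cut from $K_0$ two triangular caps, of areas $x/2$ and $(1-x)/2$. By Claim \ref{glueClaim} and the formula for $t_k$,
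\begin{equation}\label{omegaEq}
\omega(x,1)=\sum_{k=0}^{n-1}c_k\binom{n-1}{k}x^k(1-x)^{n-1-k},
\end{equation}
where
\[
c_k:=\frac{t_k\,t_{n-1-k}}{2^{n-1}}=\frac{1}{k!\,(k+1)!\,(n-1-k)!\,(n-k)!}.
\]
Conditioning on the highest of $n$ points in $K_0$, and rescaling vertically, we get
\begin{equation}\label{qnEq}
q_n=Q_n(K_0)=\int_0^1\omega(x,1)\,dx=\frac1n\sum_{k=0}^{n-1}c_k.
\end{equation}

\begin{claim}\label{chebClaim}
For $n\ge3$,
\[
\int_0^1x(1-x)\,\omega(x,1)\,dx>\frac{q_n}{6}.
\]
\end{claim}

\begin{proof}
By \eqref{omegaEq}, the integral equals
\[
\frac1n\sum_{k=0}^{n-1}c_kd_k,\qquad d_k:=\frac{(k+1)(n-k)}{(n+1)(n+2)}.
\]
The average of $d_0,\dots,d_{n-1}$ is $1/6$. Both sequences $(c_k)$ and $(d_k)$ are invariant under $k\mapsto n-1-k$. Moreover,
\[
\frac{c_{k+1}}{c_k}=\frac{(n-1-k)(n-k)}{(k+1)(k+2)},\qquad d_{k+1}-d_k=\frac{n-2k-2}{(n+1)(n+2)}.
\]
So both increase strictly towards the middle, and for $n\ge3$ they are not constant. Hence $\sum_{j,k}(c_j-c_k)(d_j-d_k)>0$. In view of \eqref{qnEq}, this is the claim.
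\end{proof}

\begin{proof}[Proof of Theorem \ref{upperThm}]
The quantity $|K_\e|^nQ_n(K_\e)$ is the volume of the set of $n$-tuples in $K_\e$ that are in convex position together with the floor. Keep only the $n$-tuples with at most one point outside $K_0$. This gives
\[
|K_\e|^nQ_n(K_\e)\ge q_n+n\int_0^1\int_1^{1+\e x(1-x)}\omega(x,y)\,dy\,dx.
\]
Almost every configuration is in general position, so $\omega(x,y)\to\omega(x,1)$ as $y\downarrow1$. We also have $|K_\e|=1+\e/6$. By dominated convergence,
\[
Q_n(K_\e)\ge q_n+n\e\Big(\int_0^1x(1-x)\,\omega(x,1)\,dx-\frac{q_n}{6}\Big)+o(\e).
\]
The coefficient of $\e$ is positive by Claim \ref{chebClaim}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} T.~W. Anderson, \emph{The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities}, Proc. Amer. Math. Soc. \textbf{6} (1955).

\bibitem{BRSZ} I. B\'ar\'any, G. Rote, W. Steiger, C.-H. Zhang, \emph{A central limit theorem for convex chains in the square}, Discrete Comput. Geom. \textbf{23} (2000).

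\bibitem{BB} T. Bisztriczky, K. B\"or\"oczky Jr., \emph{About the centroid body and the ellipsoid of inertia}, Mathematika \textbf{48} (2001).

\bibitem{Bl} W. Blaschke, \emph{\"Uber affine Geometrie XI: L\"osung des ``Vierpunktproblems'' von Sylvester aus der Theorie der geometrischen Wahrscheinlichkeiten}, Ber. Verh. S\"achs. Akad. Wiss. Leipzig \textbf{69} (1917).

\bibitem{Bu} C. Buchta, \emph{The exact distribution of the number of vertices of a random convex chain}, Mathematika \textbf{53} (2006).

\bibitem{CCG} S. Campi, A. Colesanti, P. Gronchi, \emph{A note on Sylvester's problem for random polytopes in a convex body}, Rend. Istit. Mat. Univ. Trieste \textbf{31} (1999).

\bibitem{DL} L. Dalla, D.~G. Larman, \emph{Volumes of a random polytope in a convex set}, in: Applied Geometry and Discrete Mathematics, Amer. Math. Soc., 1991.

\bibitem{Gi} A. Giannopoulos, \emph{On the mean value of the area of a random polygon in a plane convex body}, Mathematika \textbf{39} (1992).

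\bibitem{GT} A. Gusakova, C. Th\"ale, \emph{On random convex chains, orthogonal polynomials, PF sequences and probabilistic limit theorems for the number of vertices}, Mathematika \textbf{67} (2021).

\bibitem{MM} J.-F. Marckert, L. Morin, \emph{The Sylvester question in $\R^d$: convex sets with a flat floor}, arXiv:2411.08456.

\bibitem{MRa} J.-F. Marckert, S. Rahmani, \emph{Around Sylvester's question in the plane}, Mathematika \textbf{67} (2021).

\bibitem{MR} V. Mastrantonis, Y.~A. Rubinstein, \emph{Two-dimensional B\l{}ocki, $L^p$-Mahler, and Bourgain conjectures}, arXiv preprint, 2024.

\bibitem{Me} M. Meckes, \emph{Sylvester's problem for symmetric convex bodies and related problems}, Monatsh. Math. \textbf{145} (2005).

\bibitem{PP} G. Paouris, P. Pivovarov, \emph{Randomized isoperimetric inequalities}, in: Convexity and Concentration, Springer, 2017.

\bibitem{RB} J. Rebollo Bueno, \emph{Stochastic reverse isoperimetric inequalities in the plane}, arXiv preprint, 2021.

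\bibitem{RS} C.~A. Rogers, G.~C. Shephard, \emph{Some extremal problems for convex bodies}, Mathematika \textbf{5} (1958).

\bibitem{Sa} C. Saroglou, \emph{Characterizations of extremals for some functionals on convex bodies}, Canad. J. Math. \textbf{62} (2010).

\bibitem{WW} U. Wagner, E. Welzl, \emph{A continuous analogue of the upper bound theorem}, Discrete Comput. Geom. \textbf{26} (2001).

\end{thebibliography}

\end{document}
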